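\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\BV}{\mathfrak B}
\newcommand{\fL}{\mathsf L}
\newcommand{\fM}{\mathsf M}
\newcommand{\fP}{\mathsf P}
\newcommand{\fInd}{\mathsf{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\iEnd}{\underline{\operatorname{End}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
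\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Projective objects in graded finite tensor categories]{On projective objects in graded finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vay proved that the projective modules over the Drinfeld double of a bosonized Nichols algebra have Verma flags and satisfy the BGG Reciprocity. This theorem and its known extensions start from a triangular decomposition. We show that a $\Z$-grading is enough. In any finite multitensor category with a $\Z$-grading, in any characteristic, the projective objects have canonical standard filtrations, whose multiplicities are composition multiplicities of dual Verma modules. The dual Verma modules can be replaced by Verma modules exactly when the two attached to the unit object have the same graded composition factors. No braiding or fibre functor is assumed. The filtrations and the reciprocity also hold in every graded exact module category.
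\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the Drinfeld double of the bosonization of a finite-dimensional Nichols algebra over a finite group, in characteristic zero. Vay \cite{V1} showed that the projective $\D$-modules are filtered by Verma modules and that $[\fP(\mu):\fM(\lambda)]=[\fM(\lambda):\fL(\mu)]$, as in the category $\mathcal O$ of Bernstein, Gelfand and Gelfand \cite{BGG}. The proof rests on the triangular decomposition of $\D$. We show here that the phenomenon depends only on the grading and on the existence of tensor products and duals.

Let $B$ be a finite-dimensional $\Z$-graded algebra over an algebraically closed field. Suppose that its modules form a tensor category, or more generally a multitensor category, compatibly with the grading (Definition \ref{def:graded}). For instance, $B$ can be any graded Hopf or quasi-Hopf algebra, with components of both signs. After rescaling the degrees and applying a graded Morita equivalence, the top degree of modules becomes additive on tensor products. For a Hopf or quasi-Hopf algebra no change is needed. For a module $\lambda$ over the algebra $T=B_0/\sum_{n>0}B_{-n}B_n$, define the \emph{Verma module} and the \emph{dual Verma module} by
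\begin{equation}\label{eq:verma}
\fM(\lambda)=(B/BB_{>0})\ot_T\lambda,\qquad \nabla(\lambda)=\Hom_T(B/B_{<0}B,\lambda).
\end{equation}
The set $\Lambda$ of simple $T$-modules parametrizes the simple $B$-modules $\fL(\lambda)$ and their projective covers $\fP(\lambda)$. Write $\widehat\lambda$ for the projective cover of $\lambda\in\Lambda$ over $T$, so that $\widehat\lambda=\lambda$ if $T$ is semisimple. We prove the following.

\begin{enumerate}
\item[(I)] Every graded projective module has a canonical filtration whose layers are direct sums of shifts of the modules $\fM(\widehat\lambda)$. The $T$-modules form a finite multitensor category, with unit $\e$.
\item[(II)] For all $\lambda,\mu\in\Lambda$ and $n\in\Z$,
\[
[\fP(\mu):\fM(\widehat\lambda)[n]]=[\nabla(\lambda)[n]:\fL(\mu)].
\]
The BGG Reciprocity, that is, the same identities with $\fM(\lambda)$ in place of $\nabla(\lambda)$, holds if and only if $\fM(\e)$ and $\nabla(\e)$ have the same graded composition factors.
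\item[(III)] $\fM(\widehat\lambda)$ is projective if and only if $\nabla(\lambda)$ is simple.
\item[(IV)] The tensor product of two projective modules is determined by their filtrations and the tensor product of $T$-modules.
\end{enumerate}
For $B=\D$ these give the four main results of \cite{V1}. Working with multitensor categories has a further benefit.
\begin{enumerate}
\item[(V)] The filtrations in (I), the formula in (II) and statement (III) hold in every graded exact module category over a graded finite tensor category.
\end{enumerate}
In particular they hold for all graded coideal subalgebras and graded Galois objects of a finite-dimensional graded Hopf algebra.

The closest earlier results concern algebras with a triangular decomposition $A^-\ot T\ot A^+$. For these, Holmes and Nakano \cite{HN} proved the existence of standard filtrations and the formula in (II). Bellamy and Thiel \cite{BT} showed that the graded modules form a standardly stratified category, and gave a sufficient condition for the BGG Reciprocity in terms of the two Borel subalgebras. Vay \cite{V2} extended \cite{V1} to a class of Hopf algebras with triangular decomposition built from quasitriangular Hopf algebras and Nichols algebras. Brundan and Stroppel \cite{BS} developed the general formalism; in their terms, we prove that the graded modules form a fully stratified category. In our setting no subalgebras $A^\pm$ are given, and the stratification has to be produced from the rigidity of the tensor product. We do not compute the multiplicities in (II), and for the trivial grading the statements are empty.

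The proof goes as follows. The module $A=\nabla(\e)$ is an algebra in the category, and every injective object $I$ is a direct summand of $I\ot A$. So it is enough to filter all $A$-modules by dual Verma modules. This reduces to a bound on the degrees of the dual of a simple $A$-module (Proposition \ref{prop:pure}). To obtain the bound we embed $A$ in an algebra $G$ of leading matrix coefficients, modelled on the contraction of a reductive group due to Popov \cite{Po} and Vinberg \cite{Vi}. On $G$-modules, the fundamental theorem of Hopf modules trades a tensor factor that affects the degree for one that does not. The main outside input is the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} that algebras without nilpotent ideals are exact, which generalizes a theorem of Skryabin \cite{Sk}.

Section \ref{sec:prelim} normalizes the grading and collects facts on exact algebras. Section \ref{sec:coeff} studies $G$. We prove (I)--(IV) in Section \ref{sec:filtrations}. Section \ref{sec:examples} contains (V) and examples.

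\section{Preliminaries}\label{sec:prelim}

The field $\ku$ is algebraically closed, of arbitrary characteristic. We follow \cite{EGNO} for tensor categories. Multitensor categories are assumed indecomposable, which loses no generality. The left dual $X^*$ comes with $\ev:X^*\ot X\to\one$ and $\coev:\one\to X\ot X^*$, while $X^\vee$ denotes the linear dual.

Let $B$ be a finite-dimensional $\Z$-graded algebra. Let $\cC$ be the category of finite-dimensional left $B$-modules, and $\cG$ that of graded ones with morphisms of degree zero. The shift is $X[n]_i=X_{i-n}$. The radical of $B$ is graded, graded simple modules are simple, and the simple and indecomposable projective modules admit gradings, unique up to shift \cite{GG}. Hence our results have ungraded versions, obtained by summing over the shifts.

\begin{definition}\label{def:graded}
A \emph{graded finite multitensor category} is such a pair $(\cC,\cG)$, with multitensor structures on both categories, such that the forgetful functor is monoidal and the tensor product of homogeneous morphisms of degrees $m$ and $n$ is homogeneous of degree $m+n$.
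\end{definition}

We fix such a pair. Then $X[m]\ot Y[n]\simeq(X\ot Y)[m+n]$, and projective and injective objects coincide. Write $\one=\bigoplus_j\one_j$ with $\one_j$ simple, and $\cG_{ij}=\one_i\ot\cG\ot\one_j$. The case of a single index is that of a tensor category.

We use two symmetries. Reversing the tensor product gives $\cG^{\rev}$. Reversing the arrows gives $\cG^{\op}$, which we realize as graded right $B$-modules by setting $(X^\vee)_n=(X_n)^\vee$ and $X^\vee\ot Y^\vee=(X\ot Y)^\vee$.

\subsection{Heights}

\begin{lemma}\label{le:height}
There are an integer $N\geq1$ and a function $h$, the \emph{height}, from the non-zero objects of $\cG$ to $\frac1N\Z$, such that:
\begin{enumerate}
\item[(a)] $h(X[1])=h(X)+1$;
\item[(b)] $h(X)$ is the maximal height of a composition factor of $X$;
\item[(c)] $h(X\ot Y)=h(X)+h(Y)$ for non-zero $X\in\cG_{ij}$ and $Y\in\cG_{jk}$.
\end{enumerate}
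A real-valued function with these properties is unique up to adding constants of the form $c_i-c_j$ on $\cG_{ij}$. In particular, it is unique for a tensor category.
\end{lemma}

\begin{proof}
Choose one simple object in each shift class, among them $U_j\in\cG_{j1}$ with $U_1=\one_1$. For real $t\geq2$, let $K_{ij}$ be the real Grothendieck group of $\cG_{ij}$ modulo $[X[1]]=t[X]$. The chosen simples give a basis of it. Let $Z$ be the sum of those lying in $\cG_{11}$.

Right multiplication by $Z$ on $K_{j1}$ has a strictly positive matrix, because a simple $L'$ is a composition factor of $L\ot L^*\ot L'$. By Perron--Frobenius it has a unique eigenfunctional $d_j$ which is positive on the basis and satisfies $d_j(U_j)=1$. For non-zero $X\in\cG_{ij}$, the functional $y\mapsto d_i(Xy)$ is again a positive eigenfunctional. So it equals $d_t(X)\,d_j$ for some $d_t(X)>0$. The function $d_t$ is additive and multiplicative, and $d_t(X[1])=t\,d_t(X)$.

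The matrix entries are fixed Laurent polynomials in $t$ with non-negative coefficients. Hence they, and the ratios of the coordinates of each $d_j$, lie between $t^{-c}$ and $t^c$ for some constant $c$. Thus $\log d_t(X)/\log t$ is bounded. Choose a sequence $t\to\infty$ along which it converges for all the chosen simples. The limit defines a function $h$ satisfying (a)--(c) and $h(U_j)=0$.

On $\cG_{11}$ the values of $h$ modulo $\Z$ form a finite submonoid of $\mathbb R/\Z$, so they lie in some $\frac1N\Z/\Z$. Two functions satisfying (a)--(c) differ by a bounded amount, so they agree on $\cG_{11}$, since $h(X^{\ot n})=nh(X)$. The remaining claims follow from the identity, for $X\in\cG_{ij}$,
\[
h(X)=h(U_i^*\ot X\ot U_j)-h(U_i^*\ot U_i)+h(U_i)-h(U_j).\qedhere
\]
\end{proof}

Allowing modules graded by $\frac1N\Z$ replaces $\cG$ by a direct sum of $N$ shifted copies, with $X[a]\ot Y[b]=(X\ot Y)[a+b]$. Multiplying all degrees by $N$, we may therefore assume that $h$ takes integer values. We say that $B$ is \emph{normalized} if $h(X)=\max\{n\mid X_n\neq0\}$ for all $X\neq0$. This can always be arranged: replace $B$ by the graded Morita equivalent algebra $\End_B(P)^{\op}$, where $P$ is the sum of the projective covers of the simples of height zero. In this \emph{basic model} the simple modules are one-dimensional.

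From now on $B$ is normalized. All our statements depend only on $\cG$ and $h$, so in proofs we may use the basic model.

\subsection{Weights, Verma and simple modules}
Let $\cG_{\leq n}$ consist of the modules concentrated in degrees at most $n$. Let $\tau_nX$ be the largest graded submodule of $X$ in $\cG_{\leq n}$, and put $\gr_nX=\tau_nX/\tau_{n-1}X$.

Let $T$, $\fM$ and $\nabla$ be as in \eqref{eq:verma}, and let $\cT$ be the category of finite-dimensional $T$-modules. The functor $X\mapsto X_0$ identifies $\cT$ with the Serre quotient $\cG_{\leq0}/\cG_{\leq-1}$. We have $\fM(\lambda)_0=\nabla(\lambda)_0=\lambda$ and, for $X\in\cG_{\leq0}$,
\begin{equation}\label{eq:adj}
\Hom_\cG(\fM(\lambda),X)=\Hom_T(\lambda,X_0),\qquad \Hom_\cG(X,\nabla(\lambda))=\Hom_T(X_0,\lambda).
\end{equation}
The kernel of the canonical map $X\to\nabla(X_0)$ is $\tau_{-1}X$. Passing to $\cG^{\op}$ interchanges $\fM$ and $\nabla$.

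A \emph{weight} is a simple $T$-module. For a weight $\lambda$, the head of $\fM(\lambda)$ and the socle of $\nabla(\lambda)$ are the unique simple object $\fL(\lambda)$ of height zero with $\fL(\lambda)_0=\lambda$. Its projective cover in $\cG$ is $\fP(\lambda)$.

Since $\cG_{\leq m}\ot\cG_{\leq n}\subseteq\cG_{\leq m+n}$, the category $\cT$ inherits a biexact tensor product for which $X\mapsto X_0$ is monoidal. Its unit is $\e=\bigoplus_j\e_j$, where $\e_j$ is the degree zero part of $\one_j$. The right adjoint $\nabla$ is lax monoidal. Hence
\[
A=\nabla(\e)=\bigoplus\nolimits_jA_j,\qquad A_j=\nabla(\e_j)\in\cG_{jj},
\]
is an algebra, and each $\nabla(\lambda)$ is an $A$-bimodule. By \eqref{eq:adj}, any morphism from a left or right $A$-module in $\cG_{\leq0}$ to $\nabla(\lambda)$ is $A$-linear. The socle of $A$ is $\one$, and $A/\one\in\cG_{\leq-1}$. A non-zero ideal of $A$, graded or not, contains some $\one_j$ and so is not nilpotent.

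\subsection{Exact algebras}
Modules over an algebra $R$ in a multitensor category $\cA$ are right modules unless stated otherwise, and $\cA_R$ is their category. The internal Hom is defined by $\Hom(W,\iHom_R(M,N))=\Hom_R(W\ot M,N)$. We put $M^\dagger=\iHom_R(M,R)$. This is a left $R$-module, and $(X\ot R)^\dagger=R\ot X^*$.

We use \cite[Theorem 7.1]{CSZ}: \emph{an algebra $R$ in a finite tensor category $\cA$ has no non-zero nilpotent ideals if and only if $\cA_R$ is an exact module category}. Exactness of $\cA_R$ is equivalent to exactness of $\iHom_R$ in both variables \cite[\S7.9]{EGNO}.

\begin{lemma}\label{le:exact}
Let $R$ be an algebra without non-zero nilpotent ideals in a finite multitensor category $\cA$. Then $\iHom_R$ is exact in both variables, and there are natural isomorphisms
\[
N\ot_RM^\dagger\simeq\iHom_R(M,N),\qquad \Hom(W,M)\simeq\Hom_{R\text{-left}}(M^\dagger\ot W,R).
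\]
In particular, $M^\dagger\neq0$ if $M\neq0$.
\end{lemma}

\begin{proof}
Choose non-zero $X_j\in\cA_{1j}$ and put $X=\bigoplus_jX_j$. As $\ev:X^*\ot X\to\one$ is an epimorphism, $R$ is Morita equivalent to the algebra $R'=X\ot R\ot X^*$, which lies in $\cA_{11}$. So $R'$ has no non-zero nilpotent ideals, and the quoted theorem applies to it. For $R'$-modules $M\in\cA_{i1}$ and $N\in\cA_{k1}$ we have
\[
X_k\ot\iHom_{R'}(M,N)\ot X_i^*=\iHom_{R'}(X_i\ot M,X_k\ot N),
\]
and the right side is computed in $\cA_{11}$. Tensoring with $X_k$ and $X_i^*$ is exact and faithful on the relevant components, so exactness follows. By symmetry it also holds for left modules.

The first natural map compares two functors which are right exact in $N$ and agree on free modules. The second isomorphism says that $M$ is its own double dual, which holds for the same reason.
\end{proof}

Internal Homs and relative tensor products are kernels and cokernels, so they commute with forgetting the grading. Hence Lemma \ref{le:exact} applies to graded modules over a graded algebra whose underlying algebra satisfies the hypothesis. In particular it applies to $A$. The next lemma is a variant of results in \cite[\S8]{CSZ}.

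\begin{lemma}\label{le:simple}
Let $\cN$ be a finite abelian category with a biexact left action of $\cC$. Let $m\in\cN$ be simple, and let $E=\iEnd(m)\in\cC$. Then $N\mapsto N\ot_Em$ is an equivalence from $\cC_E$ onto a full subcategory of $\cN$ closed under subobjects.
\end{lemma}

\begin{proof}
By \cite[Theorem 7.10.1]{EGNO}, applied to a projective generator, $\cN\simeq\cC_R$ for some algebra $R$. Let $J$ be the largest ideal annihilating $m$. Any ideal $J'\not\subseteq J$ satisfies $mJ'=m$, so $R/J$ has no non-zero nilpotent ideals. Thus $\cC_{R/J}$, which is closed under subobjects in $\cN$, is an exact module category. It is a direct sum of indecomposable ones. The summand containing $m$ is equivalent to $\cC_E$ through $-\ot_Em$, again by \cite[Theorem 7.10.1]{EGNO}.
\end{proof}

\section{Leading matrix coefficients}\label{sec:coeff}

In this section we use the basic model. The Deligne product $\cG^{\op}\bt\cG$ is the category of finite-dimensional bigraded $B$-bimodules. The object $X^\vee\bt Y$ is $X^\vee\ot_\ku Y$, with $X_a^\vee\ot_\ku Y_b$ in bidegree $(a,b)$, and
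\[
(X^\vee\bt Y)\ot(X'^\vee\bt Y')=(X\ot X')^\vee\bt(Y\ot Y').
\]
By the \emph{degree} we mean the second index $b$. Tensoring with $X^\vee\bt\one$ creates no new degrees. Forgetting the bigrading, we land in the finite multitensor category $\cC^{\op}\bt\cC$. The tensor product extends to unions of finite-dimensional bimodules and remains exact.

Let $C$ be the bigraded bimodule with $C_{a,b}=(B_{a-b})^\vee$ and actions $(yfy')(x)=f(y'xy)$. The matrix coefficient maps
\[
c_X:X^\vee\bt X\longrightarrow C,\qquad c_X(\xi\ot v)(x)=\xi(xv),\qquad X\in\cG,
\]
exhibit $C$ as the coend $\int^XX^\vee\bt X$. So $C$ is an algebra, with unit $c_\one$ and product determined by $c_X\cdot c_Y=c_{X\ot Y}$. If $f\in C$ is bihomogeneous, then the linear forms on the graded module $Bf$ are evaluations at elements of $B$. It follows that
\begin{equation}\label{eq:BfB}
\operatorname{im}c_{Bf}=BfB\ni f.
\end{equation}

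Let $F_n\subset C$ be the sum of the images of the $c_X$ with $X\in\cG_{\leq n}$. Then $F_n$ lives in degrees at most $n$, $C=\bigcup_nF_n$, and $F_mF_n\subseteq F_{m+n}$. Multiplication by $c_{\one[n]}$ is the shift $C_{a,b}\to C_{a+n,b+n}$. It gives isomorphisms
\begin{equation}\label{eq:shift}
(\one[n]^\vee\bt\one[n])\ot F_m\simeq F_{m+n}.
\end{equation}

\begin{definition}
The algebra of \emph{leading matrix coefficients} is $G=F_0/F_{-1}$. For $X\in\cG_{\leq0}$, we write $G(X)$ for the image of $c_X$ in $G$.
\end{definition}

By \eqref{eq:BfB}, $C_{a,b}\subseteq F_{-1}$ for $b\ll0$, so $G$ is finite-dimensional. We have $G(X)G(Y)=G(X\ot Y)$. If $h(X)=0$, then $G(X)$ is non-zero in bidegree $(0,0)$, because $F_{-1}$ vanishes there. Put $e_j=\one_j^\vee\bt\one_j$ and $G_j=e_j\ot G$, so that $G=\bigoplus_jG_j$.

\begin{lemma}\label{le:G}
\begin{enumerate}
\item[(i)] Every non-zero sub-bimodule of $G$, graded or not, contains $G(X)$ for some $X$ of height zero lying in a single $\cG_{ij}$.
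\item[(ii)] As an algebra in $\cC^{\op}\bt\cC$, $G$ has no non-zero nilpotent ideals, and each $G_j$ is a simple right $G$-module.
\item[(iii)] The largest sub-bimodule of $G$ of the form $\one_j^\vee\bt X$ is isomorphic, as an algebra, to $\one_j^\vee\bt A_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U$ be a non-zero graded sub-bimodule. Its preimage in $F_0$ contains a bihomogeneous $f\notin F_{-1}$. By \eqref{eq:BfB}, $Bf$ has height zero and $G(Bf)\subseteq U$. A suitable summand of $Bf$ is the required $X$.

The socle of $G$ is a sum of one-dimensional graded sub-bimodules. By what we have just proved, it is concentrated in bidegree $(0,0)$. So an arbitrary non-zero sub-bimodule meets the socle in a non-zero graded one.

(ii) Suppose that an ideal contains $G(X)$, with $X\in\cG_{ij}$ of height zero. Choose $Y\in\cG_{ji}$ of height zero. The $n$-th power of the ideal contains $G((X\ot Y)^{\ot n})\neq0$. So Lemma \ref{le:exact} applies to $G$.

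Let $0\neq J\subsetneq G_j$ be a submodule. Then $U=(G_j/J)^\dagger$ is a non-zero subobject of $G_j^\dagger=G\ot e_j$ with $UJ=0$. By (i), $U\supseteq G(X)$ and $J\supseteq G(Y)$ for some $X\in\cG_{ij}$ and $Y\in\cG_{jk}$ of height zero. Then $UJ\supseteq G(X\ot Y)\neq0$, a contradiction.

(iii) The sub-bimodule in question is graded and closed under multiplication. Its part with a fixed first index is again a sub-bimodule. So by (i) the first index is zero, and $\tau_{-1}X=0$. Hence $X$ embeds in $\nabla(X_0)$. Let $\chi$ be the character by which $B$ acts on $\one_j$. An element $f\in X_0\subseteq B_0^\vee$ satisfies $f(y)=\chi(y)f(1)$ for $y\in B_0$. Thus $X_0=\e_j$ and $X\subseteq A_j$.

Conversely, $c_{A_j}$ maps $(A_j/\one_j)^\vee\bt A_j$ into $F_{-1}$, because $A_j/\one_j\in\cG_{\leq-1}$. It therefore induces a map $\one_j^\vee\bt A_j\to G$. This map is non-zero on the simple socle, hence injective, and so $X\simeq A_j$. The two products on $A_j$ agree in degree zero, so they coincide by \eqref{eq:adj}.
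\end{proof}

The next lemma is one half of the fundamental theorem of Hopf modules, in its categorical form \cite{ENO}.

\begin{lemma}\label{le:galois}
For $Z\in\cG$ there is a monomorphism of right $C$-modules
\[
(\one^\vee\bt Z)\ot C\longrightarrow((Z^*)^\vee\bt\one)\ot C.
\]
\end{lemma}

\begin{proof}
Put $W=(Z^*)^\vee\bt\one$ and $W'=\one^\vee\bt Z$. Let $\gamma$ and $\gamma'$ be the $C$-linear extensions of
\begin{align*}
W'&\xrightarrow{\ \ev^\vee\bt\id\ }W\ot(Z^\vee\bt Z)\xrightarrow{\ \id\ot c_Z\ }W\ot C,\\
W&\xrightarrow{\ \id\bt\coev\ }W'\ot((Z^*)^\vee\bt Z^*)\xrightarrow{\ \id\ot c_{Z^*}\ }W'\ot C.
\end{align*}
The restriction of $\gamma'\gamma$ to $W'$ is $(\id\ot c_{Z^*\ot Z})\circ(\ev^\vee\bt(\coev\ot\id_Z))$. Dinaturality gives $c_{Z^*\ot Z}\circ(\ev^\vee\bt\id)=c_\one\circ(\id\bt\ev)$. Since $(\id_Z\ot\ev)(\coev\ot\id_Z)=\id_Z$, the restriction equals $\id\ot c_\one$. Hence $\gamma'\gamma=\id$.
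\end{proof}

\begin{prop}\label{prop:pure}
If $M$ is a simple graded $A$-module, then $h(M^\dagger)\leq-h(M)$.
\end{prop}

\begin{proof}
The module $M$ is an $A_j$-module for a single $j$. Let $\cC$ act on the category of $G$-modules through $X\mapsto\one^\vee\bt X$. By Lemma \ref{le:G}, $G_j$ is a simple object of this category and its internal endomorphism algebra in $\cC$ is $A_j$. Put
\[
\widetilde M=M\ot_{A_j}G_j.
\]
By Lemma \ref{le:simple}, $\one_j^\vee\bt M$ embeds in $\widetilde M$, and every submodule of $\widetilde M$ is generated by an $A_j$-submodule of $M$. So a non-zero graded submodule of $\widetilde M$ meets $M$ in a non-zero graded $A_j$-submodule, which must be $M$. Therefore $\widetilde M$ is a simple graded $G$-module.

As an $F_0$-module, $\widetilde M$ is a quotient of $(\one^\vee\bt M)\ot F_0$. By Lemma \ref{le:galois} it has the form $U/U'$, for graded $F_0$-submodules $U'\subset U$ of $W\ot C$, where $W=(M^*)^\vee\bt\one$. The images of $U\cap(W\ot F_n)$ in $\widetilde M$ form an exhaustive increasing chain of submodules. They vanish for $n\ll0$, because $W\ot F_n$ lives in degrees at most $n$. Take the least $n$ for which the image is non-zero. By simplicity and \eqref{eq:shift}, $\widetilde M$ is a subquotient of the $G$-module
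\[
W\ot(F_n/F_{n-1})\simeq(Y^\vee\bt\one[n])\ot G,\qquad Y=M^*[n].
\]
This module lives in degrees at most $n$, so $h(M)\leq n$.

By Lemma \ref{le:exact}, the dual $\widetilde M^\dagger=\iHom_G(\widetilde M,G)$ is a subquotient of the object $G\ot(Y^\vee\bt\one[n])^*$, which lives in degrees at most $-n$. Finally, the evaluation $M^\dagger\ot M\to A_j$ extends to a $G$-linear map $(\one_j^\vee\bt M^\dagger)\ot\widetilde M\to G$. The resulting morphism $\one_j^\vee\bt M^\dagger\to\widetilde M^\dagger$ is injective, since restriction to $M\subseteq\widetilde M$ recovers the evaluation. Hence $h(M^\dagger)\leq-n\leq-h(M)$.
\end{proof}

\section{Standard filtrations and the BGG Reciprocity}\label{sec:filtrations}

Since $A\in\cG_{\leq0}$, each $\tau_nN$ is a submodule of a graded $A$-module $N$.

\begin{prop}\label{prop:Amod}
\begin{enumerate}
\item[(i)] For $\lambda\in\cT$, all composition factors of the $A$-module $\nabla(\lambda)$ have height zero, and $\nabla(\lambda)^\dagger\in\cG_{\leq0}$.
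\item[(ii)] The functors $\nabla$ and $\fM$ are exact.
\item[(iii)] If $N$ is a graded $A$-module, then $\gr_nN\simeq\nabla(\lambda_n)[n]$ with $\lambda_n=(\tau_nN)_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be a simple $A$-module of height zero. By Proposition \ref{prop:pure}, $M^\dagger\in\cG_{\leq0}$. For $W\in\cG_{\leq0}$, Lemma \ref{le:exact} and \eqref{eq:adj} give
\[
\Hom_\cG(W,M)\simeq\Hom_{A\text{-left}}(M^\dagger\ot W,A)\simeq\Hom_T((M^\dagger)_0\ot W_0,\e).
\]
So $\Hom_\cG(-,M)$ inverts every morphism of $\cG_{\leq0}$ that is bijective in degree zero.

We claim that if $N\in\cG_{\leq0}$ is an $A$-module with $\tau_{-1}N=0$, then all its composition factors have height zero. A simple submodule $M\subseteq N$ has height zero. Let $E/M=\tau_{-1}(N/M)$. The inclusion $M\to E$ is bijective in degree zero, so it has a retraction in $\cG$. The kernel of the retraction lies in $\tau_{-1}N=0$. Thus $\tau_{-1}(N/M)=0$, and the claim follows by induction on the length.

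The claim applies to $\nabla(\lambda)$. Together with Proposition \ref{prop:pure} and the exactness of $\dagger$, it gives (i). It follows that an $A$-linear map to $\nabla(\lambda)$ is surjective as soon as it is surjective in degree zero. Hence the left exact functor $\nabla$ is exact, and so is $\fM$, by passing to $\cG^{\op}$. For the same reason the canonical embedding $\gr_nN\to\nabla(\lambda_n)[n]$ is onto.
\end{proof}

For a graded module $P$, let $P^{\geq n}$ be the submodule generated by the elements of degree at least $n$. We can now prove the main theorem.

\begin{theorem}\label{teo:main}
\begin{enumerate}
\item[(i)] Let $P\in\cG$ be projective. Then $P^{\geq n}/P^{\geq n+1}\simeq\fM(\pi_n)[n]$ for a projective $T$-module $\pi_n$. If $[P:\fM(\widehat\lambda)[n]]$ denotes the multiplicity of $\widehat\lambda$ as a summand of $\pi_n$, then
\[
[P:\fM(\widehat\lambda)[n]]=\dim\Hom_\cG(P,\nabla(\lambda)[n]).
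\]
In particular, for all weights $\lambda,\mu$,
\[
[\fP(\mu):\fM(\widehat\lambda)[n]]=[\nabla(\lambda)[n]:\fL(\mu)].
\]
\item[(ii)] Let $I\in\cG$ be injective. Then $\gr_nI\simeq\nabla(\iota_n)[n]$ for an injective $T$-module $\iota_n$. The injective hull of a weight $\lambda$ occurs $\dim\Hom_\cG(\fM(\lambda)[n],I)$ times in $\iota_n$.
\item[(iii)] $\cT$ is a finite multitensor category. It is a tensor category if $\cC$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) The monomorphism $I\to I\ot A$ splits. Put $\iota_n=(\tau_nI)_n$. The canonical map $\gr_nI\to\nabla(\iota_n)[n]$ is a direct summand of the corresponding map for $I\ot A$, so it is an isomorphism by Proposition \ref{prop:Amod}. By \eqref{eq:adj},
\[
\Hom_T(\lambda,\iota_n)=\Hom_\cG(\fM(\lambda)[n],I)\qquad\text{for all }\lambda\in\cT.
\]
The right side is exact in $\lambda$, since $\fM$ is exact. So $\iota_n$ is injective, with the stated multiplicities.

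(i) This is (ii) for $\cG^{\op}$, because $\tau_n(P^\vee)=(P/P^{\geq n+1})^\vee$. For the last formula, note that $\dim\Hom_\cG(\fP(\mu),X)=[X:\fL(\mu)]$.

(iii) Only rigidity remains to be proved. Let $M=\nabla(\lambda)$. By Lemma \ref{le:exact}, the evaluation $M^\dagger\ot M\to A$ and the map $\one\to\iEnd_A(M)\simeq M\ot_AM^\dagger$ satisfy the duality identities over $A$. All these objects lie in $\cG_{\leq0}$, by Proposition \ref{prop:Amod}. The functor $X\mapsto X_0$ is exact and monoidal and sends $A$ to $\e$, so it takes $\ot_A$ to $\ot$. Hence $(M^\dagger)_0$ is a left dual of $\lambda$. Right duals come from $\cG^{\rev}$.
\end{proof}

We next decide when $\nabla(\lambda)$ can be replaced by $\fM(\lambda)$. The following lemma generalizes the isomorphism in \cite{V1} between an induced module and the tensor product of a Verma and a co-Verma module.

\begin{lemma}\label{le:move}
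For $\lambda,\mu,\nu\in\cT$ we have $\fM(\lambda\ot\mu)\ot\nabla(\nu)\simeq\fM(\lambda)\ot\nabla(\mu\ot\nu)$.
\end{lemma}

\begin{proof}
The adjunctions \eqref{eq:adj} give right $A$-linear maps
\[
\fM(\lambda\ot\mu)\ot\nabla(\nu)\longrightarrow\fM(\lambda)\ot\nabla(\mu)\ot\nabla(\nu)\longrightarrow\fM(\lambda)\ot\nabla(\mu\ot\nu),
\]
which are bijective in degree zero. So the cokernel $N$ of the composite lies in $\cG_{\leq-1}$. By Lemma \ref{le:exact}, the projection onto $N$ corresponds to a morphism $\fM(\lambda)\to N\ot_A\nabla(\mu\ot\nu)^\dagger$. Its target lies in $\cG_{\leq-1}$ by Proposition \ref{prop:Amod}, so the morphism is zero and $N=0$. We thus have an epimorphism from the left side of the statement to the right side.

Apply this result to $(\cG^{\op})^{\rev}$ and the triple $(\nu,\mu,\lambda)$. Read in $\cG$, it gives a monomorphism from the left side to the right side. The two sides therefore have the same length, and the epimorphism is an isomorphism.
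\end{proof}

\begin{theorem}\label{teo:BGG}
The BGG Reciprocity
\[
[\fP(\mu):\fM(\widehat\lambda)[n]]=[\fM(\lambda)[n]:\fL(\mu)]
\]
holds for all weights $\lambda,\mu$ and all $n\in\Z$ if and only if $\fM(\e)$ and $\nabla(\e)$ have the same class in the Grothendieck ring of $\cG$.
\end{theorem}

\begin{proof}
By Theorem \ref{teo:main}, the identities say that $[\fM(\lambda)]=[\nabla(\lambda)]$ for every weight $\lambda$. So the condition is necessary.

Conversely, suppose that $a=[\fM(\e)]=[\nabla(\e)]$. Lemma \ref{le:move}, for $\cG$ and for $\cG^{\rev}$, gives
\[
[\fM(\lambda)]\,a=a\,[\nabla(\lambda)],\qquad a\,[\fM(\lambda)]=[\nabla(\lambda)]\,a.
\]
Hence $\delta=[\fM(\lambda)]-[\nabla(\lambda)]$ satisfies $\delta a+a\delta=0$. Now $a$ is $[\one]$ plus classes of negative height. If $\delta\neq0$, the part of maximal height in $\delta a+a\delta$ is twice that of $\delta$, which is non-zero. So $\delta=0$.
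\end{proof}

\subsection{Simple and projective Verma modules}

\begin{cor}\label{cor:simple}
For a weight $\lambda$, the module $\fM(\widehat\lambda)$ is projective if and only if $\nabla(\lambda)$ is simple.
\end{cor}

\begin{proof}
Suppose that $\fM(\widehat\lambda)$ is projective. Then it equals $\fP(\lambda)$ and is also injective, so it is a direct summand of any module of which it is a subquotient. Thus it occurs once in the filtration of $\fP(\lambda)$ and in no other indecomposable projective of $\cG$. By Theorem \ref{teo:main}, $\nabla(\lambda)$ has length one.

For the converse, note that $\fP(\mu)$ has simple socle. So the first non-zero term of its filtration is a single module $\fM(\widehat\nu)[n]$, and $\fP(\mu)$ is the injective hull of that term. The map $\mu\mapsto\nu$ on $\Lambda$ is therefore injective, hence bijective. So $\fM(\widehat\lambda)$ is the first term for some indecomposable projective $Q\in\cG$, and $h(Q)=0$. If $\nabla(\lambda)$ is simple, Theorem \ref{teo:main} forces $Q=\fP(\lambda)$. This module is generated in degree zero, so $Q=Q^{\geq0}=\fM(\widehat\lambda)$.
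\end{proof}

\subsection{Tensor product of projective modules}
Put $\fInd(\lambda)=\fM(\lambda)\ot A$. By Lemma \ref{le:move}, $\fM(\lambda)\ot\nabla(\mu)\simeq\fInd(\lambda\ot\mu)$.

\begin{theorem}\label{teo:tensor}
If $\lambda\in\cT$ is projective, then so is $\fInd(\lambda)$. Let $P,I\in\cG$ be projective, with $\pi_m$ and $\iota_n$ as in Theorem \ref{teo:main}. Then
\[
P\ot I\simeq\bigoplus_{m,n}\fInd(\pi_m\ot\iota_n)[m+n].
\]
\end{theorem}

\begin{proof}
Let $N$ be a graded $A$-module. By Proposition \ref{prop:Amod}, the composition factors of $\tau_0N$ have height at most zero, and those of $N/\tau_0N$ have positive height. So $\tau_0$ is exact on $A$-modules. Hence $\Hom_A(\fInd(\lambda),N)=\Hom_T(\lambda,(\tau_0N)_0)$ is exact in $N$ when $\lambda$ is projective. In that case $\fInd(\lambda)$ is a direct summand of $Q\ot A$ for some projective $Q\in\cG$, and so it is projective.

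The module $P\ot I$ is filtered by the modules $\fM(\pi_m)[m]\ot\nabla(\iota_n)[n]$, that is, by the modules $\fInd(\pi_m\ot\iota_n)[m+n]$. Each $\pi_m\ot\iota_n$ is projective because $\cT$ is rigid. So the filtration splits.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Hopf algebras}
Let $H$ be a finite-dimensional $\Z$-graded Hopf or quasi-Hopf algebra, with all structure maps and elements homogeneous of degree zero. The top degree is additive on tensor products, so $H$ is normalized. All results of Section \ref{sec:filtrations} hold with $B=H$.

\subsection{Finite quantum groups}
Let $\D=\BV(V)\ot\D(\Gamma)\ot\BV(\overline V)$ be the double studied in \cite{V1}, with $\Gamma$ a finite group, $\deg V=-1$ and $\deg\overline V=1$. Then $T=\D(\Gamma)$ is semisimple, and the $\fM(\lambda)$ are the usual Verma modules. In degree $-n$, the modules $\fM(\e)$ and $\nabla(\e)$ are $\BV^n(V)$ and $\BV^n(\overline V)^*$. These are isomorphic $\D(\Gamma)$-modules, and graded characters determine composition factors \cite[\S\S2--3]{V1}. So Theorems \ref{teo:main} and \ref{teo:BGG} recover the standard filtrations and the graded BGG Reciprocity of \cite{V1}.

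\subsection{Module categories}
Let $(\cC,\cG)$ be a graded finite tensor category. Let $\mathcal M$ be an exact right $\cC$-module category which is graded in the sense of Definition \ref{def:graded}. That is, $\mathcal M$ consists of the modules over a finite-dimensional graded algebra, and the action lifts to graded modules and adds the degrees of homogeneous morphisms. We may assume that $\mathcal M$ is indecomposable.

Choose a non-zero graded object $m\in\mathcal M$. Its internal endomorphism algebra $E$ lies in $\cG$, and the internal Hom from $m$ identifies the objects of $\mathcal M$, graded or not, with left $E$-modules. Put $R=\one\times E$. The $R$-bimodules in $\cC$ form a finite multitensor category \cite[\S\S7.11--7.12]{EGNO}. They are the modules over the graded algebra $\End_{R\text{-}R}(R\ot B\ot R)^{\op}$. The product $\ot_R$ and the duals lift to bimodules in $\cG$, as in Lemma \ref{le:exact}. We obtain a graded finite multitensor category whose $(1,1)$ and $(2,1)$ components are $\cC$ and $\mathcal M$. Reading our results in the $(2,1)$ component gives (V).

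\begin{cor}\label{cor:module}
Theorem \ref{teo:main}\,(i),\,(ii) and Corollary \ref{cor:simple} hold in every graded exact module category over a graded finite tensor category, with respect to the height of Lemma \ref{le:height}.\qed
\end{cor}

For example, let $H$ be a finite-dimensional graded Hopf algebra, and let $K$ be a finite-dimensional graded right $H$-comodule algebra whose modules form an exact module category. This is the case when $K$ has no non-trivial costable ideals, in particular for right coideal subalgebras and Galois objects \cite{Sk,AM}. The graded dimension $\sum_n(\dim X_n)t^n$ is a positive eigenfunctional as in the proof of Lemma \ref{le:height}. So the height of a $K$-module can be taken to be its top degree. Hence Corollary \ref{cor:module} holds for $K$ itself, with $T$, $\fM$ and $\nabla$ given by \eqref{eq:verma} for $B=K$.

\subsection{Sharpness}
The condition in Theorem \ref{teo:BGG} is not automatic. Grade the Taft algebra of dimension $n^2$ so that its skew-primitive generator has degree $-1$. Then $\dim\fM(\e)=n$ and $\dim\nabla(\e)=1$.

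The tensor structure cannot be weakened to self-injectivity, nor can exactness be dropped from Corollary \ref{cor:module}. Take
\[
B=\ku[x,y,z]/(x^2,\,y^2,\,xz,\,yz,\,xy-z^2),\qquad\deg x=-1,\ \deg y=1,\ \deg z=0.
\]
This is a local symmetric algebra of dimension $5$, and its modules form a graded module category over vector spaces. Up to shift, its only standard module is $B/BB_{>0}$, of dimension $3$. So $B$ has no standard filtration.

\end{document}
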